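# A direct construction of dead-end models of ZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat proved that every countable model of ZF has an elementary extension of cardinality $\aleph_1$ with no proper end extension to a model of ZF. His proof builds a model using $\diamondsuit$, and then eliminates $\diamondsuit$ by forcing and the completeness theorem for $L_{\omega_1\omega}(Q)$. We give a short proof directly in ZFC. The model is built by an iterated Henkin construction, and its key property follows from Fodor's lemma.

## 1. Introduction

A model $N$ *end extends* a submodel $M$ if no set of $M$ acquires new members in $N$. We give a new proof of the following theorem, which answered a question from 1984.

**Theorem 1** (Enayat [2, Theorem C and Theorem 5.18]). *Every countable model of ZF has an elementary extension of cardinality $\aleph_1$ that has no proper end extension to a model of ZF. Hence every consistent extension of ZF has such a model.*

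We work in ZFC. The models need not be well-founded or satisfy Choice. "Definable" always allows parameters.

A set in a model is *internally finite* if the model has a bijection between it and one of the model's natural numbers. Call $X\subseteq M$ *locally coded* if, for every internally finite $d\in M$, some $s\in M$ has as its members exactly those members of $d$ that lie in $X$. Theorem 1 is immediate from the next two statements.

**Theorem 2.** *Every countable model of ZF has an elementary extension of cardinality $\aleph_1$ in which every locally coded set is definable.*

**Proposition 3.** *A model of ZF in which every locally coded set is definable has no proper end extension to a model of ZF.*

### Previous work

Kaufmann [5] and Enayat [1] obtained models of ZFC with no proper rank extension to a model of ZFC. The only proof of Theorem 1 that I know is in [2], which is also the source cited in the recent survey [3]. It has four ingredients:

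1. Rubin's construction of models under $\diamondsuit$, by omitting types.
2. Forcing $\diamondsuit$, and then weakly specializing $\aleph_1$ trees by a ccc forcing that adds no branches to them (Baumgartner, Shelah).
3. Keisler's completeness theorem for $L_{\omega_1\omega}(Q)$, used to return to the ground model, following Shelah [9] and Schmerl.
4. A theorem on "faithful" end extensions, which rules out conservative ones.

### What is new

The main contribution is the direct proof of Theorem 2 in Sections 2 and 3. It replaces ingredients 1–3 and uses no guessing principle, generic extension or infinitary logic. The single notion of a locally coded set handles both new subsets of old sets and new classes. Section 4 proves Proposition 3 by a shortened form of the argument behind ingredient 4. The only results quoted are textbook ones: Henkin's construction, elementary chains, the Tarski–Vaught test, Fodor's lemma and the reflection theorem.

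Several ideas are borrowed. Large formulas are the usual tool for omitting types in such extensions; see Keisler–Morley [6] and Rubin's argument in [2, Appendix]. Our induction hypothesis imitates the classical construction of a special Aronszajn tree. The last use of Fodor's lemma is the standard one for chains of conservative extensions [8]. The first step of Section 4 follows [2], and its descending-ordinals idea goes back, through [2], to Kaufmann [5] and to Keisler and Silver.

Section 5 records two by-products that are not needed for Theorem 1.

## 2. Large formulas

Tuples have standard finite length. Let $p(\bar x)$, where $\bar x=(x_0,\dots,x_n)$, be a formula with parameters in a model of ZF. Call $p$ *large* if the model satisfies

$$\text{for every finite } d \text{ there is } \bar x \text{ such that } d\subseteq x_0 \text{ and } p(\bar x).$$

This is a first-order statement about the parameters of $p$. It therefore has the same truth value in all elementary extensions. A *refinement* of $p$ is a large formula of the form $p\wedge\psi$.

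A solution $\bar b$ of $q(\bar x)$ is *$d$-typical* if the formula

$$q(\bar x)\ \wedge\ \bigwedge_{i\le n} x_i\cap d=b_i\cap d$$

is large. This is a first-order statement about $d$, $\bar b$ and the parameters of $q$. A $d$-typical solution of a refinement of $q$ in the same variables is also a $d$-typical solution of $q$.

**Lemma 4.**

(a) *If $e$ is internally finite and $\exists u\in e\;p(\bar x,u)$ is large, then $p(\bar x,u)$ is large for some $u\in e$. In particular, if $p$ is large, then so is $p\wedge\varphi$ or $p\wedge\neg\varphi$.*

(b) *If $q$ is large and $d$ is internally finite, then $q$ has a $d$-typical solution.*

*Proof.* Argue inside the model.

(a) Suppose that for each $u\in e$ some finite set witnesses that $p(\bar x,u)$ is not large. Choose one for each $u$; finitely many choices are possible in ZF. Their union is finite and witnesses that $\exists u\in e\;p(\bar x,u)$ is not large.

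(b) The set $\mathcal P(d)^{n+1}$ is finite. By (a), there are $s_0,\dots,s_n\subseteq d$ such that $q\wedge\bigwedge_i x_i\cap d=s_i$ is large. Any solution of this formula is a $d$-typical solution of $q$. ∎

## 3. Proof of Theorem 2

Let $M_0$ be the given model. We build a continuous elementary chain $(M_\delta:\delta<\omega_1)$ of countable models, together with enumerations

$$M_{\delta+1}=\{a^\delta_n:n<\omega\},$$

where repetitions are allowed. Write $c_\delta=a^\delta_0$. A formula is *over* $M_\gamma$ if its parameters lie in $M_\gamma$. The least such $\gamma$ is its *height*, which is never a limit ordinal.

For $b$ in an extension of $M_\alpha$, write $b\cap M_\alpha$ for the set of those $m\in M_\alpha$ that are members of $b$. Define the finite families

$$\mathcal F(\alpha,n)=\{\,a^\alpha_j\cap M_\alpha\ :\ j\le n \text{ and } a^\alpha_j\cap M_\alpha \text{ is not definable in } M_\alpha\,\}.$$

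A tuple $(b_0,\dots,b_n)$ *avoids* $\alpha$ if no $b_i\cap M_\alpha$ belongs to $\mathcal F(\alpha,n)$. It avoids an interval if it avoids every ordinal in that interval. Since $\mathcal F(\alpha,n)$ increases with $n$, avoidance passes to subtuples.

We arrange the following for every $\delta<\omega_1$.

- **(A)** The set $c_\delta$ is internally finite and has every element of $M_\delta$ as a member. No internally finite set of $M_\delta$ acquires new members in $M_{\delta+1}$.
- **(B)** If $\delta$ is a limit, then for each $n$ there is $\gamma<\delta$ such that $(a^\delta_0,\dots,a^\delta_n)$ avoids $[\gamma,\delta)$.
- **(C)** If $\gamma\le\delta$, then every large $q(\bar x)$ over $M_\gamma$ has a refinement $q'(\bar x)$ over $M_{\delta+1}$ all of whose solutions, in any elementary extension of $M_{\delta+1}$, avoid $[\gamma,\delta]$.

Conditions (A) and (B) give the theorem, and (C) keeps the induction going. Note that (A) implies $c_\delta\notin M_\delta$, since no set is a member of itself.

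### 3.1. Why (A) and (B) suffice

Let $M=\bigcup_{\delta<\omega_1}M_\delta$. This is an elementary extension of $M_0$ of cardinality $\aleph_1$. Let $X\subseteq M$ be locally coded.

The element of $M$ that codes $X\cap c_\delta$ is a member of $\mathcal P(c_\delta)$. That power set is an internally finite set of $M_{\delta+1}$, so by (A) it never acquires new members. The code therefore lies in $M_{\delta+1}$. Thus for some $n(\delta)$,

$$X\cap M_\delta=a^\delta_{n(\delta)}\cap M_\delta .$$

Let $S$ be the set of limit ordinals $\delta<\omega_1$ such that $X\cap M_\delta$ is not definable in $M_\delta$. Suppose $S$ is stationary. By Fodor's lemma, there is a stationary subset of $S$ on which both $n=n(\delta)$ and the corresponding ordinal $\gamma<\delta$ from (B) are constant. Take $\alpha<\delta$ in this subset. Then $\alpha\in[\gamma,\delta)$, but

$$a^\delta_n\cap M_\alpha=X\cap M_\alpha=a^\alpha_n\cap M_\alpha\in\mathcal F(\alpha,n).$$

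This contradicts (B).

Hence, for stationarily many limit $\delta$, the set $X\cap M_\delta$ is defined in $M_\delta$ by some formula, necessarily of height less than $\delta$. There are only countably many formulas of each height. By Fodor's lemma, a single formula works for unboundedly many $\delta$. By elementarity, it defines $X$ in $M$.

### 3.2. Construction of $M_{\delta+1}$

Suppose $M_\delta$ has been built and (A)–(C) hold below $\delta$.

Let $\gamma\le\beta\le\delta$ with $\beta$ not a limit. Then every large formula over $M_\gamma$ has a refinement over $M_\beta$, in the same variables, whose solutions avoid $[\gamma,\beta)$. This is trivial if $\gamma=\beta$, and otherwise it is (C) at $\beta-1$. We call this *lifting* the formula from $\gamma$ to $\beta$.

We carry out a Henkin construction in the variables $x_0,x_1,\dots$, always lifting before we use parameters from higher in the chain. List the following countably many *tasks* in order type $\omega$:

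1. all formulas $\varphi(\bar x,z)$ over $M_\delta$;
2. all pairs $(i,e)$ with $i<\omega$ and $e\in M_\delta$ internally finite;
3. all large formulas $q(\bar x)$ over $M_\delta$.

We define non-limit ordinals $\gamma_0\le\gamma_1\le\dots\le\delta$ and large formulas $p_k(x_0,\dots,x_{n_k})$ over $M_{\gamma_k}$, each refining the previous one. Adding dummy variables, we keep $n_0<n_1<\cdots$. Start with $\gamma_0=0$, and let $p_0$ say "$x_0$ is finite".

Given $p_k$, let $\gamma_{k+1}\ge\gamma_k$ be least such that $M_{\gamma_{k+1}}$ contains the parameters of the $k$-th task. **First lift $p_k$ from $\gamma_k$ to $\gamma_{k+1}$.** Then, working in $M_{\gamma_{k+1}}$, obtain $p_{k+1}$ by adding a conjunct according to the kind of task. Below, $y$ and $\bar y$ stand for fresh variables from the list $x_1,x_2,\dots$.

1. Add $\varphi(\bar x,y)$ if the result is large. Otherwise add $\neg\exists z\,\varphi(\bar x,z)$. Largeness is preserved by Lemma 4(a).
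2. Add either $x_i\notin e$, or $x_i=u$ for some member $u$ of $e$ in $M_{\gamma_{k+1}}$. By Lemma 4(a), one of these choices preserves largeness.
3. Lift $q$ from its height to $\gamma_{k+1}$, obtaining $q'$. Add "$\bar y$ is an $x_0$-typical solution of $q'$". By Lemma 4(b), such a $\bar y$ exists for every finite $x_0$, so largeness is preserved.

The formulas $p_k$ are jointly consistent with the elementary diagram of $M_\delta$. By tasks of kind 1, in which $z$ may be a dummy variable, the resulting theory is complete and has witnesses among the $x_n$. Let $M_{\delta+1}\succ M_\delta$ be its Henkin model, and let $a^\delta_n$ be the value of $x_n$.

**Verification of (A).** For $m\in M_\delta$, no large formula implies $m\notin x_0$. So $m$ is a member of $c_\delta$. The rest of (A) follows from the choice of $p_0$ and from tasks of kind 2.

**Verification of (B).** For each $\alpha<\delta$, the element $c_\alpha\in M_\delta\setminus M_\alpha$ occurs in some task, so $\gamma_j>\alpha$ for some $j$. Hence the intervals $[\gamma_j,\gamma_{j+1})$ with $j\ge k$ cover $[\gamma_k,\delta)$. The lifting at step $j$ makes $(a^\delta_0,\dots,a^\delta_{n_j})$ avoid $[\gamma_j,\gamma_{j+1})$. Passing to subtuples, we get

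$$(a^\delta_0,\dots,a^\delta_{n_k})\ \text{ avoids }\ [\gamma_k,\delta)\quad\text{for every } k. \tag{1}$$

If $\delta$ is a limit, then every $\gamma_k$ is less than $\delta$, so (B) follows.

**Verification of (C).** Fix $\gamma\le\delta$.

*Claim 1. Every large $q$ over $M_\gamma$ has a $c_\delta$-typical solution in $M_{\delta+1}$ that avoids $[\gamma,\delta)$.*

Suppose $q$ is the $k$-th task, of kind 3, and let $\bar b$ be the value of the tuple $\bar y$ introduced for it. Then $\bar b$ is a $c_\delta$-typical solution of $q'$, and hence of $q$. Because it satisfies $q'$, it avoids the interval from the height of $q$ up to, but not including, $\gamma_{k+1}$. By (1), it also avoids $[\gamma_{k+1},\delta)$. This proves Claim 1.

It remains to avoid $\delta$ itself. This is where undefinability is used.

*Claim 2. Let $q(x_0,\dots,x_n)$ be large over $M_\gamma$, let $i\le n$, and let $Y\subseteq M_\delta$ be undefinable in $M_\delta$. Then $q$ has a refinement $r(x_0,\dots,x_n)$ over $M_\gamma$ such that $b_i\cap M_\delta\ne Y$ for every $c_\delta$-typical solution $\bar b$ of $r$.*

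Suppose first that, for some $m\in M_\delta$, both $q\wedge m\in x_i$ and $q\wedge m\notin x_i$ are large. By elementarity there is such an $m$ in $M_\gamma$. Let $r$ be whichever of the two formulas disagrees with $Y$ about this $m$.

Otherwise take $r=q$. Let $\bar b$ be a $c_\delta$-typical solution and let $m\in M_\delta$, so that $m$ is a member of $c_\delta$. If $m\in b_i$, typicality shows that $q\wedge m\in x_i$ is large. If $m\notin b_i$, it shows that $q\wedge m\notin x_i$ is large, and then $q\wedge m\in x_i$ is not. Therefore

$$b_i\cap M_\delta=\{m\in M_\delta:\ q\wedge m\in x_i\text{ is large}\}.$$

This set is definable in $M_\delta$, so it is not $Y$. This proves Claim 2.

Now let $q(x_0,\dots,x_n)$ be large over $M_\gamma$. Apply Claim 2 successively to the finitely many pairs $(i,Y)$ with $i\le n$ and $Y\in\mathcal F(\delta,n)$. The resulting formula is still over $M_\gamma$, so Claim 1 applies to it. The solution $\bar b$ that we obtain is $c_\delta$-typical for $q$ and for each of the successive refinements. It therefore avoids $\delta$ as well as $[\gamma,\delta)$. The formula

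$$q(\bar x)\ \wedge\ \bigwedge_{i\le n}x_i\cap c_\delta=b_i\cap c_\delta$$

is large, and each of its solutions agrees with $\bar b$ on $M_\delta$. So it is the refinement required by (C).

This completes the construction and the proof of Theorem 2. ∎

## 4. Proof of Proposition 3

Suppose that every locally coded subset of $M\models\mathrm{ZF}$ is definable, and that $N\models\mathrm{ZF}$ properly end extends $M$. Then $\Delta_0$ formulas are absolute between $M$ and $N$. In particular, the two models have the same $\omega$, and the ordinals of $M$ form an initial segment of those of $N$. Call an ordinal of $N$ *new* if it is not in $M$.

**Step 1: $N$ adds no subsets.** Let $d\in M$ be internally finite. The set $\mathcal P(d)^M$ contains $\varnothing$ and is closed under adjoining a member of $d$. By induction in $N$, it contains every subset of $d$ that exists in $N$. So all these subsets lie in $M$. By Separation in $N$, the intersection with $M$ of any $N$-definable set is therefore locally coded. Coding tuples by pairs, we conclude:

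$$\text{the restriction to $M$ of every $N$-definable relation is definable in $M$.} \tag{2}$$

By (2) and Separation in $M$, every subset in $N$ of a set of $M$ belongs to $M$. So power sets are absolute. The sequence $(V_\xi:\xi\le\alpha)$ of $M$ thus satisfies its defining recursion in $N$, and $V_\alpha^M=V_\alpha^N$ for every ordinal $\alpha$ of $M$.

It follows that an element of $N$ lies in $M$ exactly when its rank does. Hence there is a new ordinal $\lambda$, and $M\subseteq V_\gamma^N$ for every new $\gamma$.

**Step 2: a uniform way to descend among new ordinals.** Identify formulas in one free variable, with parameters, with their set codes. A standard formula with parameters in $M$ is then an element of $M$.

If $\gamma$ is new, then $M$ is not an elementary submodel of $V^N_\gamma$. This is Tarski's diagonal argument. By (2), the set

$$D=\{t\in M:\ N\models\text{“$t$ is a formula and }V_\gamma\models\neg t(t)\text{”}\}$$

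is defined in $M$ by some standard formula $t_0$ with parameters. If $M\prec V_\gamma^N$, then

$$t_0\in D\iff M\models t_0(t_0)\iff V_\gamma^N\models t_0(t_0)\iff t_0\notin D,$$

which is absurd.

In $N$, let $h(\gamma,t)$ be the least rank of an element that satisfies the formula $t$ in $V_\gamma$. Put $h(\gamma,t)=0$ when this is undefined. Then $h(\gamma,t)<\gamma$ whenever $\gamma>0$. If $\gamma$ is new, the Tarski–Vaught test gives a formula $t\in M$ that is satisfied in $V_\gamma^N$ by some element, but by no element of $M$. Thus

$$\text{for every new $\gamma$ there is $t\in M$ such that $h(\gamma,t)$ is new.} \tag{3}$$

**Step 3: the contradiction.** In $N$, define $F$ on finite sequences by

$$F(\varnothing)=\lambda,\qquad F(s^\frown t)=h(F(s),t).$$

Let $A$ be the collection of finite sequences $s$ of $M$ such that $F(s)$ is new. The value $F(s)$ is new exactly when no $\xi\in M$ satisfies $F(s)=\xi$. So $A$ is definable in $M$, by (2) applied to the graph of $F$.

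The class $A$ contains $\varnothing$, and by (3) each of its members has a one-term extension in $A$. By reflection in $M$, some set $w=A\cap V_\mu^M$ of $M$ has the same two properties. The set $w$ has no additional members in $N$. Also $F(s^\frown t)<F(s)$ for every $s\in w$, because $F(s)$ is new and hence nonzero.

So in $N$ the image $F[w]$ is a nonempty set of ordinals with no least element. This contradiction proves Proposition 3, and with it Theorem 1. ∎

## 5. Two by-products

### Rubin models of ZF

A model is *Rubin* if it has the following two properties.

- Every definable directed poset without a maximum has a cofinal $\omega_1$-chain.
- If a maximal directed subset of a definable poset has a cofinal $\omega_1$-chain, then that subset is definable.

In [2], Rubin elementary extensions are obtained from $\diamondsuit$, and only weakly Rubin ones are obtained in ZFC. For models of ZF, our construction gives the full property.

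**Corollary 5.** *In ZFC, every countable model of ZF has a Rubin elementary extension of cardinality $\aleph_1$.*

*Proof.* Take $M$ from Section 3, and let $P$ be a definable directed poset without a maximum. Each countable subset of $P$ is contained in some $P\cap c_\delta$. This set is internally finite, so it has a strict upper bound. Since $|P|\le\aleph_1$, a recursion yields a cofinal $\omega_1$-chain.

Now let $G$ be a maximal directed subset of a definable poset, with a cofinal $\omega_1$-chain. By maximality, $G$ is downward closed. An internally finite $d$ has only countably many members by (A), so $G\cap d$ has an upper bound $g\in G$. Then $G\cap d=\{u\in d:u\le g\}$. Thus $G$ is locally coded, and hence definable. ∎

### Kaufmann models without $\diamondsuit$

Kaufmann [4] used $\diamondsuit$ to construct an $\omega_1$-like, recursively saturated, rather classless model of PA. Shelah [9] removed $\diamondsuit$ by absoluteness. Hodges asked for a proof that does not use $\diamondsuit$ at any stage; see [7, Problem 19]. Our construction gives one.

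Regard PA as finite set theory through Ackermann's coding. Sections 2 and 3 apply unchanged, and "rather classless" means exactly that locally coded sets are definable. Condition (A) makes the union of the chain $\omega_1$-like.

Start with a countable recursively saturated $M_0$. Replace the formulas $p_k$ and $q$ by recursive sets of formulas in finitely many variables and parameters. Call such a set large if each of its finite conjunctions is large. Largeness and typicality are then expressed by recursive types. Only three points change.

- **Lemma 4.** Each use of the lemma supplies a witness for every finite conjunction. Recursive saturation supplies one witness for all of them.
- **Tasks of kind 1.** These now range over recursive sets $\Phi(\bar x,z)$. Add $\Phi(\bar x,y)$ if the result is large. Otherwise some finite conjunction $\varphi$ from $\Phi$ already destroys largeness, and we add $\neg\exists z\,\varphi$. This makes $M_{\delta+1}$ recursively saturated. Recursive saturation also passes to unions of elementary chains.
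- **Claim 2.** The conditions "$q\wedge m\in x_i$ is large" and "$q\wedge m\notin x_i$ is large" are recursive types in $m$ over $M_\gamma$. If they are jointly realized in $M_\delta$, then they are jointly realized in $M_\gamma$. Otherwise they define complementary subsets of $M_\delta$. By recursive saturation, finite parts of the two types are then already incompatible, so both subsets are definable.
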